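\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}

\title{A short proof of the Lebesgue spectrum form of van der Corput's
difference theorem, with a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Farhangi's generalization of van der Corput's difference theorem says that a
bounded sequence of vectors with vanishing correlations is spectrally Lebesgue,
and that it averages to zero in norm against bounded spectrally singular
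weights. We prove this by one shift of the summation index and the
Cauchy--Schwarz inequality, with no auxiliary Hilbert space and no operator
theory. For weights that are functions rather than scalars, the $L^2$
convergence asserted in the original statement is false without a further
hypothesis. We show that convergence always holds in $L^r$ for $1\le r<2$, and
that it holds in $L^2$ under a sharp uniform integrability condition which all
of the original applications satisfy.
\end{abstract}

\noindent\textbf{Keywords:} van der Corput, spectral measure, singular
spectrum, ergodic averages.

\noindent\textbf{2020 Mathematics Subject Classification:} 47A35, 37A30.

\section{Introduction and statements of results}

\subsection{Introduction}
Van der Corput's difference theorem \cite{vdC} is most often used in ergodic
theory through the following version for Hilbert spaces.

\begin{theorem}[Bergelson \cite{Ber}]\label{classical}
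Suppose that a bounded sequence $(x_n)_{n=1}^\infty$ in a Hilbert space
satisfies
\begin{equation}\label{zero}
 \lim_{N\to\infty}\frac1N\sum_{n=1}^N\langle x_{n+h},x_n\rangle=0
 \qquad\text{for all }h\ge1.
\end{equation}
Then $\frac1N\sum_{n=1}^Nx_n\to0$ in norm.
\end{theorem}

The main theorem of Farhangi's paper \cite[Theorem 1.3]{F} strengthens the
conclusion by allowing spectrally singular weights in the averages. Our purpose
is to give a short proof of it, in the form below. We use the hypothesis of
\cite[Theorem 2.7]{F}, which is weaker than \eqref{zero}. The terminology is
recalled in Section \ref{defs}.

\begin{theorem}[{cf.\ \cite[Theorems 1.3 and 2.7]{F}}]\label{main}
Suppose that a bounded sequence $(x_n)_{n=1}^\infty$ in a Hilbert space $\HH$
satisfies \eqref{zero} or, more generally,
\begin{equation}\label{ell2}
 \sum_{h=1}^\infty\limsup_{N\to\infty}
 \left|\frac1N\sum_{n=1}^N\langle x_{n+h},x_n\rangle\right|^2<\infty.
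\end{equation}
\begin{enumerate}[(i)]
\item The sequence $(x_n)_{n=1}^\infty$ is spectrally Lebesgue.
\item For every bounded, spectrally singular sequence $(c_n)_{n=1}^\infty$ of
complex numbers,
\[
 \lim_{N\to\infty}\left\|\frac1N\sum_{n=1}^Nc_nx_n\right\|=0.
\]
\item Let $\HH=L^2(X,\mu)$ for a probability space $(X,\mu)$, and let
$(y_n)_{n=1}^\infty$ be bounded in $L^\infty(X,\mu)$ and spectrally singular
in $\HH$. Then the averages
\[
 A_N:=\frac1N\sum_{n=1}^Ny_nx_n
\]
tend to $0$ in $L^r(X,\mu)$ for every $1\le r<2$.
\item In the setting of (iii), we have $\|A_N\|_2\to0$ provided that the
functions $|x_n|^2$ are uniformly integrable. In particular, this holds when
$(x_n)_{n=1}^\infty$ is bounded in $L^\infty(X,\mu)$.
\end{enumerate}
\end{theorem}

Parts (i) and (ii) are the first two assertions of \cite[Theorem 1.3]{F} in
full. The third assertion there is part (iv) without uniform integrability.
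\emph{We do not prove that assertion as printed, because it is false}: see
Example \ref{counter}. Theorem \ref{sharp} shows that uniform integrability is
the hypothesis it needs, and Corollary \ref{application} recovers the case on
which the applications in \cite{F} rely.

\subsection{Definitions and notation}\label{defs}
We write $\T=\mathbb R/\mathbb Z$ and $e(t)=e^{2\pi it}$, and $\LL$ is Lebesgue
measure on $\T$. Inner products and sesquilinear maps are linear in the first
variable. Sequences are extended by $0$ to indices $n\le0$. A bounded family
$\mathcal G\subseteq L^1(X,\mu)$ is \emph{uniformly integrable} if
$\sup_{g\in\mathcal G}\int_E|g|\,d\mu\to0$ as $\mu(E)\to0$.

Let $u=(u_n)_{n=1}^\infty$ be a bounded sequence in a Hilbert space, possibly
$\mathbb C$. A finite positive measure $\sigma$ on $\T$ is the \emph{spectral
measure of $u$ along} $N_1<N_2<\cdots$ if
\begin{equation}\label{spectral}
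 \lim_{q\to\infty}\frac1{N_q}\sum_{n=1}^{N_q}\langle u_{n+h},u_n\rangle
 =\int_\T e(ht)\,d\sigma(t)\qquad\text{for all }h\ge0.
\end{equation}
We call $u$ \emph{spectrally Lebesgue} if all of its spectral measures satisfy
$\sigma\ll\LL$, and \emph{spectrally singular} if they all satisfy
$\sigma\perp\LL$. These are the notions of
\cite[Definition 2.1 and Remark 2.2]{F}, where the left side of
\eqref{spectral} is written as an inner product in an auxiliary space.

We use three textbook facts from Fourier analysis (see \cite{Kat,Rud}).
\begin{enumerate}
\item[(F1)] (Herglotz) Every positive definite $\gamma:\mathbb Z\to\mathbb C$
has the form $\gamma(h)=\int e(ht)\,d\sigma(t)$ for a finite positive measure
$\sigma$ on $\T$.
\item[(F2)] (Riesz--Fischer and uniqueness) Every element of
$\ell^2(\mathbb Z)$ is the sequence of Fourier coefficients of some
$g\in L^2(\LL)$, and $g\,d\LL$ is the only finite measure with these
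coefficients.
\item[(F3)] The trigonometric polynomials are dense in $L^2(\rho)$ for every
finite positive Borel measure $\rho$ on $\T$.
\end{enumerate}

\subsection{Background}
Part (i) of Theorem \ref{main} is immediate from (F2), and we prove it as
Farhangi does. The work lies in the weighted averages, which \cite{F} reaches
in four stages. A Hilbert space of sequences is constructed and shown to be
complete \cite[Theorem 2.1]{F}. The spectral theory of the shift on that space
gives an orthogonality relation \cite[Lemma 2.4]{F}. To pass from orthogonality
to norm convergence, normalized block averages are glued into an almost
invariant test sequence \cite[Lemma 2.5]{F}. Scalar weights are then treated by
an embedding into $L^2[0,1]$ \cite[Corollary 2.6]{F}. The same space of
sequences is used for uniform distribution in \cite{F3}, and the extension to
amenable groups in \cite{F2} works with central decompositions of unitary
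representations. Here all four stages are replaced by Lemma \ref{key}.

The ideas behind that lemma are classical. For scalar sequences, the fact that
mutually singular spectral measures force orthogonality goes back to Coquet,
Kamae and Mend\`es France \cite{CKM}; see also Bellow and Losert \cite{BL}.
Their method, which can also be adapted to vectors, realizes spectral measures
as weak limits of periodograms and then uses the upper semicontinuity of the
Hellinger affinity. We need neither step. Van der Corput inequalities with
general trigonometric polynomials as weights come from the theory of van der
Corput sets, due to Kamae and Mend\`es France \cite{KM} and Ruzsa \cite{Ruz};
see \cite{BeLe} for vector versions. Finally, approximating an indicator
function by polynomials is a standard way to show that vectors of mutually
singular spectral types are orthogonal.

Our observation is that this last device can be applied directly to the finite
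averages, where it works for any bounded product, scalar or vector valued. Norm
convergence then needs no separate argument.

\subsection{Sharpness and applications}
The following example disproves the last assertion of \cite[Theorem 1.3]{F},
which is repeated in \cite[Theorem 1.2]{F2}. We do not know of an earlier
mention of this failure.

\begin{example}\label{counter}
Let $X=[0,1]$ with Lebesgue measure, and let $\alpha$ be irrational. Put
\[
 f_n=\sqrt n\,\one_{[0,1/n]},\qquad x_n=e(n^2\alpha)f_n,\qquad
 y_n=e(-n^2\alpha)\one_{[0,1/n]}+\one_{(1/n,1]}.
\]
Then $\|x_n\|_2=1$, and \eqref{zero} holds because
\[
 \langle x_{n+h},x_n\rangle=e(h^2\alpha)\,e(2hn\alpha)\sqrt{n/(n+h)}.
\]
Also $|y_n|=1$ and $\|y_n-1\|_2\to0$, so the only spectral measure of
$(y_n)_{n=1}^\infty$ is the point mass $\delta_0$. However, $y_nx_n=f_n$, and
therefore for every $N$
\[
 \|A_N\|_2\ge\langle A_N,f_N\rangle
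 =\frac1N\sum_{n=1}^N\sqrt{\frac nN}\ge\frac23.
\]
\end{example}

The gap is in the proof of \cite[Lemma 2.5]{F}. A factor
$G_{n+h}\overline{G_n}$ is removed from an inner product there, although the
functions $G_n$ are only known to have $L^2$ norm $1$, not modulus $1$. The
obstruction in the example appears whenever uniform integrability fails.

\begin{theorem}\label{sharp}
Let $(X,\mu)$ be a probability space, and let $\mathcal F\subseteq L^2(X,\mu)$
be bounded and closed under multiplication by scalars of modulus $1$. The
following are equivalent.
\begin{enumerate}[(i)]
\item The family $\{|f|^2:f\in\mathcal F\}$ is uniformly integrable.
\item We have $\|\frac1N\sum_{n=1}^Ny_nx_n\|_2\to0$ whenever
$(x_n)_{n=1}^\infty\subseteq\mathcal F$ satisfies \eqref{zero} and
$(y_n)_{n=1}^\infty$ is bounded in $L^\infty(X,\mu)$ and spectrally singular.
\end{enumerate}
\end{theorem}

The ergodic theorems of \cite{F} are not affected by Example \ref{counter}.
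Every use of \cite[Lemma 2.5]{F} in \cite[Section 3]{F} is an instance of the
next statement.

\begin{corollary}\label{application}
Let $T$ be a measure preserving automorphism of a probability space $(X,\mu)$.
Let $f\in L^\infty(X,\mu)$, and suppose that the measure $\mu_{f,T}$ defined by
$\langle T^hf,f\rangle=\int e(ht)\,d\mu_{f,T}(t)$ is singular with respect to
$\LL$. If $(x_n)_{n=1}^\infty$ is bounded in $L^\infty(X,\mu)$ and satisfies
\eqref{ell2}, then
\[
 \lim_{N\to\infty}\left\|\frac1N\sum_{n=1}^NT^nf\cdot x_n\right\|_2=0.
\]
\end{corollary}

Section \ref{proof} contains the whole proof of Theorem \ref{main}. Corollary
\ref{application} and Theorem \ref{sharp} are proved in Section \ref{last}.

\section{The difference theorem and weighted shifts}\label{proof}
For a bounded sequence $u$ in a Hilbert space and a trigonometric polynomial
$p(t)=\sum_ha_he(ht)$, put
\[
 (pu)_n=\sum_ha_hu_{n+h},\qquad
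 [u]_N=\left(\frac1N\sum_{n=1}^N\|u_n\|^2\right)^{1/2}.
\]
By a diagonal argument, every increasing sequence of positive integers has a
subsequence $(N_q)$ along which the left side of \eqref{spectral} exists for
all $h\ge0$. Call it $\gamma(h)$, and set $\gamma(-h)=\overline{\gamma(h)}$.
A fixed shift of the index changes an average of $N$ bounded terms by $O(1/N)$,
so expanding the square gives
$[pu]_{N_q}^2\to\sum_{h,k}a_h\overline{a_k}\,\gamma(h-k)$. Hence $\gamma$ is
positive definite. By (F1), $u$ has a spectral measure $\sigma$ along $(N_q)$,
and the same expansion reads
\begin{equation}\label{square}
 \lim_{q\to\infty}[pu]_{N_q}=\|p\|_{L^2(\sigma)}.
\end{equation}

\begin{lemma}\label{key}
Let $\HH$ and $\mathcal K$ be Hilbert spaces, let $V$ be a normed space, and
let $B:\HH\times\mathcal K\to V$ be sesquilinear with
$\|B(\xi,\eta)\|\le\|\xi\|\,\|\eta\|$. Let $x$ be a bounded spectrally Lebesgue
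sequence in $\HH$, and $y$ a bounded spectrally singular sequence in
$\mathcal K$. Then
\[
 B_N(x,y):=\frac1N\sum_{n=1}^NB(x_n,y_n)\longrightarrow0
 \quad\text{in the norm of }V.
\]
\end{lemma}

\begin{proof}
We may assume that $\|x_n\|,\|y_n\|\le1$. Choose $(N_q)$ along which
$\|B_N(x,y)\|$ tends to its upper limit, and along which $x$ and $y$ have
spectral measures $\sigma$ and $\nu$. Since $\sigma\ll\LL$ and $\nu\perp\LL$,
there is a Borel set $E$ with $\sigma(E)=\nu(\T\setminus E)=0$. Given
$\varepsilon>0$, use (F3) to find $p(t)=\sum_ha_he(ht)$ within $\varepsilon$ of
$\one_E$ in $L^2(\sigma+\nu)$. Then
\begin{equation}\label{separate}
 \|p\|_{L^2(\sigma)}<\varepsilon\qquad\text{and}\qquad
 \|1-\overline p\|_{L^2(\nu)}<\varepsilon.
\end{equation}
Replacing $n$ by $n-h$ turns $B(a_hx_{n+h},y_n)$ into
$B(x_n,\overline{a_h}\,y_{n-h})$. Summing over $h$ and averaging over $n$, we
get $B_N(px,y)=B_N(x,\overline py)+O_p(1/N)$, that is,
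\begin{equation}\label{shift}
 B_N(x,y)=B_N(px,y)+B_N\bigl(x,(1-\overline p)y\bigr)+O_p(1/N).
\end{equation}
The triangle and Cauchy--Schwarz inequalities now give
\[
 \|B_N(x,y)\|\le[px]_N+[(1-\overline p)y]_N+O_p(1/N).
\]
By \eqref{square} and \eqref{separate}, the limit of the right side along
$(N_q)$ is less than $2\varepsilon$. Thus
$\limsup_N\|B_N(x,y)\|<2\varepsilon$ for every $\varepsilon>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) By \eqref{ell2}, every spectral measure of $(x_n)_{n=1}^\infty$ has square
summable Fourier coefficients, so it is absolutely continuous by (F2).

(ii) Conjugating a sequence of scalars or functions reflects its spectral
measures under $t\mapsto-t$, so it preserves spectral singularity. Apply Lemma
\ref{key} to $(x_n)$ and $(\overline{c_n})$, with $\mathcal K=\mathbb C$,
$V=\HH$ and $B(\xi,c)=\overline c\,\xi$.

(iii) Apply Lemma \ref{key} to $(x_n)$ and $(\overline{y_n})$, with
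$\mathcal K=L^2(X,\mu)$, $V=L^1(X,\mu)$ and $B(f,g)=f\overline g$. This gives
$\|A_N\|_1\to0$. Since $\|A_N\|_2$ is bounded, H\"older's inequality gives
$\|A_N\|_r^r\le\|A_N\|_1^{2-r}\|A_N\|_2^{2r-2}\to0$ for $1<r<2$.

(iv) We may assume that $|y_n|\le1$. The set $D_N=\{|A_N|>1\}$ satisfies
$\mu(D_N)\le\|A_N\|_1\to0$. By the triangle inequality in $L^2$ and uniform
integrability,
\[
 \|A_N\|_2^2\le\|A_N\|_1+\|\one_{D_N}A_N\|_2^2
 \le\|A_N\|_1+\sup_n\int_{D_N}|x_n|^2\,d\mu\longrightarrow0.\qedhere
\]
\end{proof}

\begin{remark}
When \eqref{zero} holds and $c_n=1$, the measure $\sigma$ is a multiple of
$\LL$ and $\nu=\delta_0$. Then \eqref{separate} is satisfied by
$p(t)=\frac1H\sum_{h=1}^He(ht)$ for large $H$, and the argument becomes the
usual proof of Theorem \ref{classical}. The generalization only requires
choosing the weights $a_h$ to suit $\nu$.
\end{remark}

\begin{remark}
The main theorem of \cite{F} concerns bounded sequences, but
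\cite[Corollary 2.6 and Theorem 2.7]{F} assume only that
$\sup_N[x]_N<\infty$. Our argument covers this case as well. The proof of (i)
did not use boundedness: it shows that each sequence of limiting correlations
consists of the Fourier coefficients of an $L^2$ function.

In Lemma \ref{key}, with $y$ still bounded, we first move $N_q$ away from large
terms of $x$. Put $L=\lfloor N_q^{1/3}\rfloor$, and divide the $L(2L+1)$
integers following $N_q$ into $L$ intervals of length $2L+1$. On one of them
$\sum\|x_n\|^2=O(N_q/L)$. Let $M_q$ be its midpoint. Since $M_q-N_q=o(N_q)$,
the Cauchy--Schwarz inequality gives $B_{M_q}(x,y)-B_{N_q}(x,y)\to0$. Along
$(M_q)$, each shift of the index used for \eqref{square} and \eqref{shift}
costs $o(1)$. The proof therefore applies along a subsequence of $(M_q)$, and
(ii) and (iii) follow as before.
\end{remark}

\section{Applications to ergodic averages and sharpness}\label{last}

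\subsection{Measure preserving systems}
\begin{proof}[Proof of Corollary \ref{application}]
Since $\langle T^{n+h}f,T^nf\rangle=\langle T^hf,f\rangle$, the only spectral
measure of $(T^nf)_{n=1}^\infty$ is $\mu_{f,T}$. Hence Theorem \ref{main}(iv)
applies with $y_n=T^nf$.
\end{proof}

\subsection{Necessity of uniform integrability}
\begin{proof}[Proof of Theorem \ref{sharp}]
Theorem \ref{main}(iv) shows that (i) implies (ii). Suppose that (i) fails, and
put $C=\sup_{f\in\mathcal F}\|f\|_2$. There are $\delta>0$, functions
$f_k\in\mathcal F$ and sets $E_k$ such that $\mu(E_k)\to0$ and
$\|\one_{E_k}f_k\|_2\ge\delta$. Fix an irrational $\alpha$. For $k\ge1$ and $n$
in the block $I_k=[k!,(k+1)!)$, define
\[
 x_n=e(n^2\alpha)f_k\in\mathcal F,\qquad
 y_n=e(-n^2\alpha)\one_{E_k}+\one_{X\setminus E_k}.
\]
As in Example \ref{counter}, we have $|y_n|=1$ and $\|y_n-1\|_2\to0$, so
$(y_n)_{n=1}^\infty$ is spectrally singular.

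Fix $h\ge1$. For all but at most $h$ of the indices $n\in I_k$,
\[
 \langle x_{n+h},x_n\rangle=\|f_k\|_2^2\,e(h^2\alpha)\,e(2hn\alpha).
\]
Summing the geometric progression, we see that the sum of
$\langle x_{n+h},x_n\rangle$ over any initial segment of $I_k$ is bounded in
terms of $h$, $\alpha$ and $C$ alone. Since $[1,N]$ meets $o(N)$ blocks,
\eqref{zero} holds.

Finally, let $N=(k+1)!-1$. For $n\in I_k$ we have $y_nx_n=f_k$ on $E_k$, and at
most $N/(k+1)$ of the indices $n\le N$ lie outside $I_k$. Hence
\[
 \left\|\frac1N\sum_{n=1}^Ny_nx_n\right\|_2
 \ge\|\one_{E_k}f_k\|_2-\frac{2C}{k+1}\ge\delta-\frac{2C}{k+1}.
\]
Letting $k\to\infty$ shows that (ii) fails.
\end{proof}

\end{document}
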